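\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Pen}{\mathcal{P}}
\newcommand{\Ent}{\mathsf{S}}
\newcommand{\Fun}{\mathsf{F}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\half}{\tfrac12}

\title{The Anantharam--Jog--Nair inequality with quantum side information}
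\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anantharam, Jog and Nair showed that Gaussians determine the sharp constants in a family of entropy inequalities containing those of Shannon--Stam and Brascamp--Lieb. We prove the corresponding theorem for bosonic systems conditioned on arbitrary quantum memories: for all Gaussian channels and all prescribed covariances, Gaussian memories are optimal. In particular, the squashed entanglement of every Gaussian state is determined by its Gaussian extensions. We give a variational formula for it, and evaluate the formula for a two-mode squeezed vacuum sent through a pure-loss channel or a quantum-limited amplifier.
\end{abstract}

\section{Preliminaries}

We first set down notation. An {\bf $n$-mode system} $A$ has Hilbert space $L^2(\RR^n)$ and quadratures $R=(R_1,\dots,R_{2n})$ with $[R_a,R_b]=\ii\Omega_{ab}$. Here $\Omega$ is the standard symplectic matrix, whose size will be clear from context. For $u\in\CC^{2n}$ we put $R(u):=\sum_a u_aR_a$. A {\bf memory} $M$ is any quantum system with a separable Hilbert space. It need not be bosonic, and its entropy may be infinite.

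We write $\St(V)$ for the collection of states $\omega$ on $AM$, with $M$ arbitrary, in which $A$ has mean zero and finite covariance $V_{ab}=\half\Tr\omega(R_aR_b+R_bR_a)$. Displacements do not change entropies, so the centering costs nothing. Such a state is {\bf Gaussian} if $M$ consists of finitely many modes and $\omega$ is a centered Gaussian state of $AM$. For any covariance matrix we put
$$
V(s):=V+\ii(s-\half)\Omega,\qquad 0<s<1 .
$$
The uncertainty relation says that these Hermitian matrices are positive semidefinite, and they are then positive definite. For $z\in\RR^{2n}$, the state $\omega^z:=e^{\ii R(\Omega z)}\omega e^{-\ii R(\Omega z)}$ is $\omega$ with the mean of $A$ moved to $z$. The map $z\mapsto\omega^z$ is Lipschitz and differentiable in trace norm. Its derivative at the origin is $\partial_z\omega:=\ii[R(\Omega z),\omega]$, a formula we also use for complex $z$.

Let $S$ and $D$ denote von Neumann entropy and relative entropy, in nats. Since $S(A)<\infty$, the conditional entropy $S(A|M):=S(A)-D(\omega\|\omega_A\otimes\omega_M)$ is finite. We use the following standard properties, which hold for arbitrary memories \cite{Kuznetsova,Shirokov}.
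\begin{enumerate}[(C1)]
\item $S(AA'|M)=S(A|M)+S(A'|AM)$. Conditional entropy is invariant under unitaries on $A$, and is unchanged when an independent system is added to the memory.
\item Applying a channel to $M$ cannot decrease $S(A|M)$.
\item If the state of $AMF$ is pure, then $S(A|M)=-S(A|F)$.
\end{enumerate}

A {\bf Gaussian channel} $\Phi$ adjoins a finite-mode environment in a centered Gaussian state, applies a Gaussian unitary and discards some modes. Up to a displacement, this agrees with the usual definition \cite{CEGH}. The output quadratures are $BR+B_eR^e$, where $R^e$ are those of the environment and the real matrix $(B,B_e)$ has full row rank. If the environment has covariance $W$, we let $\Phi$ act on matrix-valued functions of $s$ by
\begin{align}
(\Phi\Sigma)(s):=B\Sigma(s)B^T+B_eW(s)B_e^T. \label{eq:action}
\end{align}

We end the section with the two definitions needed to state the main result.

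\begin{definition}
Let $A_i$, $1\le i\le k$, be systems with $n_i$ modes, and let $A=A_1\cdots A_k$. A {\bf datum} $(\mathbf c,\mathbf d,\boldsymbol\Phi)$ consists of nonnegative numbers $(c_i)_{i=1}^k$ and $(d_j)_{j=1}^m$, and Gaussian channels $\Phi_j$ from $A$ to systems $A^j$, $1\le j\le m$.
\end{definition}

\begin{definition}\label{def:pencil}
A {\bf pencil} for the $n$-mode covariance matrix $V$ is a function of the form
\begin{align}
\Sigma(s)=V(s)-\int_{[-2,2]}\frac{d\mu(\theta)}{1+\theta(s-\half)},\qquad 0<s<1, \label{eq:pencil}
\end{align}
such that $\Sigma(s)\geq 0$ for all $s$. Here $\mu$ is a finite measure with values in the positive semidefinite complex matrices, and reflecting $\mu$ about $\theta=0$ gives its complex conjugate. The set of pencils is denoted by $\Pen(V)$. The {\bf entropy} of a pencil, or of any other $2n\times 2n$ positive definite function for which the integral exists, is
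$$
\Ent(\Sigma):=n+\frac12\int_0^1\log\det\Sigma(s)\,ds .
$$
\end{definition}

Taking $s=\half$ shows that $\mu$ has total mass at most $V$. By weak compactness of measures, $\Pen(V)$ is therefore compact under locally uniform convergence. It is also convex.

\section{The inequality}

For independent random vectors $X_i$, linear maps $B_j$ and positive coefficients, Anantharam, Jog and Nair (AJN) \cite{AJN} proved that the supremum of
\begin{align}
\sum_{i=1}^kc_ih(X_i)-\sum_{j=1}^md_jh\big(B_j(X_1,\dots,X_k)\big) \label{eq:classical}
\end{align}
can be computed from Gaussians. Aras, Courtade and Zhang \cite{ACZ} determined when it is attained, and by which distributions. Both papers use the doubling argument of Lieb \cite{Lieb} and Geng and Nair \cite{GengNair}. In information theory, the main use of that argument is to show that an \emph{auxiliary variable}, on which all entropies are conditioned, may be taken Gaussian.

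When the auxiliary system is quantum, two steps of the argument break down. There is no bound on the size of the auxiliary system, and hence no evident maximizer to double. There is also no conditional law given a quantum system, so Bernstein's characterization of Gaussians cannot be applied one conditioning value at a time. The purpose of this paper is to prove Gaussian optimality nevertheless.

\begin{theorem}\label{thm:main}
Fix a datum $(\mathbf c,\mathbf d,\boldsymbol\Phi)$ and covariance matrices $V_1,\dots,V_k$. Let $\omega_i\in\St(V_i)$ be any state of $A_iM_i$, and put $\omega=\omega_1\otimes\cdots\otimes\omega_k$ and $M=M_1\cdots M_k$. Then
\begin{align}
F(\omega):=\sum_{i=1}^kc_iS(A_i|M_i)-\sum_{j=1}^md_jS(A^j|M)\ \le\ C_g, \label{eq:main}
\end{align}
where $C_g$ is the supremum of the left side over Gaussian $\omega_i\in\St(V_i)$. Moreover, $C_g$ is the maximum of
\begin{align}
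\Fun(\Sigma):=\sum_{i=1}^kc_i\Ent(\Sigma_i)-\sum_{j=1}^md_j\Ent(\Phi_j\Sigma) \label{eq:Fun}
\end{align}
over $\Sigma=\diag(\Sigma_1,\dots,\Sigma_k)$ with $\Sigma_i\in\Pen(V_i)$.
\end{theorem}

No scaling condition is imposed, and the channels may be noisy. Since the covariances are prescribed, the theorem applies under any constraint on second moments.

The simplest datum already shows what is at stake. Let $k=1$, split $A$ into two groups of modes $A^1$ and $A^2$, and let all coefficients equal one. Classically, \eqref{eq:classical} is then just the deficit in subadditivity of entropy. Here, $-F$ is the conditional mutual information
$$
I(A^1:A^2|M)=S(A^1|M)+S(A^2|M)-S(A|M).
$$
Half its infimum over all extensions $\omega$ of a state $\rho$ of $A$ is the {\bf squashed entanglement} $\Esq(\rho)$ \cite{CW}. If $\rho$ is a centered Gaussian state with covariance $V$, then all its extensions lie in $\St(V)$, and all Gaussian members of $\St(V)$ are extensions of $\rho$. So Theorem \ref{thm:main} contains the following.

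\begin{corollary}\label{cor:sq}
For a Gaussian state $\rho$ with covariance $V$ on any finite number of modes, the infimum defining $\Esq(\rho)$ may be restricted to Gaussian extensions, and
$$
\Esq(\rho)=\min_{\Sigma\in\Pen(V)}\ \frac14\int_0^1\log\frac{\det\Sigma^1(s)\,\det\Sigma^2(s)}{\det\Sigma(s)}\,ds,
$$
where $\Sigma^1,\Sigma^2$ are the diagonal blocks of $\Sigma$ belonging to $A^1,A^2$.
\end{corollary}

The earlier results closest to Theorem \ref{thm:main} are due to De Palma and Trevisan. They proved a conditional version \cite{DT18} of the quantum entropy power inequality of K\"onig and Smith \cite{KS}, and a conditional Brascamp--Lieb inequality under a scaling condition \cite{DT21}. Those bounds do not involve the covariance, and become sharp in the limit of infinite energy. For squashed entanglement, Wolf, Giedke and Cirac \cite{WGC} showed that the Gaussian \emph{state} has the least value at fixed covariance, which leaves the optimal \emph{extension} undetermined. Particular Gaussian extensions give the upper bounds of \cite{TGW,GEW,DSW}, and De Palma \cite{DP19} obtained a lower bound for a family of two-mode states that is tight at infinite energy. Lami, Hirche, Adesso and Winter \cite{LHAW} solved a log-determinant version of the problem in which extensions are Gaussian by assumption. To our knowledge, it was not known whether non-Gaussian extensions can do better.

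There has also been recent progress on problems without a memory, including the entropy photon-number inequality \cite{OpenAI} and Gaussian optimality for the entanglement of formation \cite{GaoAdesso}. We do not use these results, and Theorem \ref{thm:main} does not reprove them, since the supremum over memories is in general larger than the supremum without one.

Our argument attaches two matrix functions $L\le U$ to a state. The first is an inverse Fisher information, taken in a one-parameter family of monotone metrics \cite{Petz}. The second is the error in estimating the quadratures from the memory. They agree for Gaussian states, and in general their entropies bound $S(A|M)$ from below and above. This is shown in Section \ref{sec:pencils}, with the help of the heat flow method of \cite{KS,DT18}. In Section \ref{sec:opt} we draw some consequences of Theorem \ref{thm:main} and then prove it. The proof mixes $\omega$ repeatedly with a nearly optimal Gaussian state, using the chain rule computation that \cite{ACZ} use to convolve extremizers. A quantum form of Brown's identity \cite{Brown} makes the errors telescope, so no maximizer is needed.

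\section{Estimation error and Fisher information}\label{sec:pencils}

Fix $\omega\in\St(V)$ and $s\in(0,1)$. For bounded operators on $AM$, define
$$
\langle X,X'\rangle_s:=s\Tr(\omega X^*X')+(1-s)\Tr(\omega X'X^*).
$$
In an orthonormal eigenbasis of $\omega$ with eigenvalues $(p_\alpha)$,
$$
\|X\|_s^2=\sum_{\alpha,\beta}w_{\alpha\beta}(s)|X_{\alpha\beta}|^2,\qquad w_{\alpha\beta}(s):=(1-s)p_\alpha+sp_\beta .
$$
Pairs with $w_{\alpha\beta}=0$ are omitted from all sums. We work in the completion, which is a weighted $\ell^2$ space. By spectral truncation, a quadrature with finite second moment is a limit of bounded operators on the subsystem to which it belongs, and $\|R(u)\|_s^2=u^*V(s)u$.

The {\bf slope} $\tau(X)\in\CC^{2n}$ of a bounded operator $X$ is the gradient of $z\mapsto\Tr(\omega^zX)$ at the origin. Define Hermitian matrices $U_\omega(s)$ and $J_\omega(s)$ by
\begin{align}
u^*U_\omega(s)u&:=\inf_{X\text{ on }M}\|R(u)-X\|_s^2, \label{eq:U}\\
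z^*J_\omega(s)z&:=\sup_{X\text{ on }AM}\big\{2\re z^*\tau(X)-\|X\|_s^2\big\}. \notag
\end{align}
Since $z^*\tau(X)=\Tr X(\partial_z\omega)^*$, optimizing entry by entry gives
\begin{align}
z^*J_\omega(s)z=\sum_{\alpha,\beta}\frac{|(\partial_z\omega)_{\alpha\beta}|^2}{w_{\alpha\beta}(s)}
=\sum_{\alpha,\beta}\frac{(p_\alpha-p_\beta)^2}{w_{\alpha\beta}(s)}\,|R(\Omega z)_{\alpha\beta}|^2. \label{eq:J}
\end{align}

\begin{lemma}\label{lem:basic}
Let $\omega\in\St(V)$ and $\lambda:=\|V\|+\half$.
\begin{enumerate}[(i)]
\item $U_\omega\in\Pen(V)$.
\item If $\hat\omega$ is the state of $AF$ in the canonical purification of $\omega$ on $AMF$, then
$$U_{\hat\omega}(s)=s(1-s)\,\Omega J_\omega(1-s)\Omega^T.$$
\item $J_\omega$ is finite and invertible. Its inverse $L_\omega$ satisfies $u^*L_\omega(s)u=\min\{\|X\|_s^2:\tau(X)=u\}$, and
\begin{align}
\lambda^{-1}s(1-s)I\le L_\omega(s)\le U_\omega(s)\le V(s)\le\lambda I. \label{eq:bounds}
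\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\xi(u):=\Tr_A(R(u)\omega)$. An operator $X$ on $M$ commutes with $R(u)$, so $\langle X,R(u)\rangle_s=\Tr X^*\xi(u)$ for every $s$. Minimizing entry by entry in an eigenbasis of $\omega_M$, with eigenvalues $(q_\alpha)$, gives
$$
u^*U_\omega(s)u=u^*V(s)u-\sum_{\alpha,\beta}\frac{|\xi(u)_{\alpha\beta}|^2}{(1-s)q_\alpha+sq_\beta}.
$$
This has the form \eqref{eq:pencil}, with atoms at $\theta=2(q_\beta-q_\alpha)/(q_\alpha+q_\beta)$. The symmetry of $\mu$ follows from $\xi(\bar u)=\xi(u)^*$.

(ii) The purification is the vector $\omega^{1/2}$ in the Hilbert--Schmidt class, and operators on $F$ act by right multiplication. So $u^*U_{\hat\omega}(s)u$ is the infimum over $X$ of
$$
s\|R(u)\omega^{1/2}-\omega^{1/2}X\|_2^2+(1-s)\|\omega^{1/2}R(u)-X\omega^{1/2}\|_2^2 .
$$
The $(\alpha,\beta)$ entry contributes at least $s(1-s)(p_\alpha-p_\beta)^2|R(u)_{\alpha\beta}|^2/w_{\alpha\beta}(1-s)$, with equality for a suitable $X_{\alpha\beta}$. Finite matrices $X$ approach the sum of these minima. Now compare with \eqref{eq:J}.

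(iii) Taking $X=0$ in \eqref{eq:U} gives $U_\omega(s)\le V(s)\le\lambda I$, and the same holds for $\hat\omega$. Thus $J_\omega(s)\le\lambda I/(s(1-s))$ by (ii), and $\tau$ extends to a bounded map on the completion. It vanishes on operators on $M$, and $\tau(R(u))=u$ by the commutation relations. So $\tau$ is onto. By definition $J_\omega=\tau\tau^*$, where $\tau^*$ is the Hilbert space adjoint, and this gives invertibility and the formula for $L_\omega$. Finally, $R(u)-X$ has slope $u$ for every $X$ on $M$, so $L_\omega\le U_\omega$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\gamma\in\St(V)$ be Gaussian, with joint covariance $\VV$ on $AM$. Let $\Sigma(s)$ be the Schur complement of the $M$-block in $\VV(s)$.
\begin{enumerate}[(i)]
\item For each $u$ and $s$ there is an operator $G$, equal to $R(u)$ minus a linear combination of the quadratures of $M$, such that $\|G\|_s^2=u^*\Sigma(s)u$ and
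\begin{align}
\langle G,X\rangle_s=(\Sigma(s)u)^*\tau(X)\quad\text{for all }X. \label{eq:score}
\end{align}
This remains true if $\gamma$ is tensored with any state of a further system, on which $X$ may also act.
\item $L_\gamma=U_\gamma=\Sigma$ and $S(A|M)=\Ent(\Sigma)$.
\item The pencils of Gaussian states are dense in $\Pen(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a,b$ index all quadratures of $AM$, and let $\partial_b$ be the derivative along the $b$th displacement. Then
$$
s\,\gamma R_a+(1-s)R_a\gamma=\sum_b\VV(s)_{ab}\,\partial_b\gamma .
$$
Indeed, both sides have trace $\ii(\VV(s)v)_a\,e^{-v^T\VV v/2}$ against the Weyl operator $e^{\ii R(v)}$. Choose $v$ with $\VV(s)(u,v)=(\Sigma(s)u,0)$, and let $G$ be the combination of quadratures with coefficients $(u,v)$. Pairing the displayed identity with $X$ gives \eqref{eq:score}, and this works equally well after tensoring the identity with another state. Taking $X=G$ gives the norm.

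(ii) By (i), $U_\gamma\le\Sigma$ and $u^*\Sigma J_\gamma\Sigma u=\|G\|_s^2=u^*\Sigma u$. So $L_\gamma=\Sigma$, and \eqref{eq:bounds} gives $U_\gamma=\Sigma$. A Gaussian state with symplectic eigenvalues $(\nu_l)$ has entropy $\sum_lg(\nu_l-\half)$, where
\begin{align}
g(N):=(N+1)\log(N+1)-N\log N=1+\int_0^1\log(N+s)\,ds. \label{eq:g}
\end{align}
Since $\det\VV(s)=\prod_l(\nu_l^2-(s-\half)^2)$, this entropy equals $\Ent(\VV(\cdot))$. Subtract the same formula for $M$. (See \cite{RRBLT} for related integral representations.)

(iii) Put $M$ in Williamson form, so that its $l$th mode has covariance $\nu_lI$ with $\nu_l\ge\half$. Let $C_l$ be the cross-covariance of $A$ with this mode, let $e\in\CC^2$ be a unit vector with $\ii\Omega e=e$, and put $v_l=C_le$. Then
$$
\Sigma(s)=V(s)-\sum_l\left(\frac{v_lv_l^*}{\nu_l+s-\half}+\frac{\overline{v_lv_l^*}}{\nu_l-s+\half}\right).
$$
Any complex vectors $v_l$ can occur, subject only to the uncertainty relation for $\VV$, which is equivalent to $\Sigma\ge0$ on $(0,1)$. Hence a pencil is Gaussian whenever its measure is finitely supported away from $0$.

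For a general pencil, positivity rules out atoms at $\pm2$. Discard the mass within distance $\epsilon$ of $\pm2$. Move the rest symmetrically to a finite grid avoiding $0$, so fine that $1+\theta(s-\half)$ changes by a factor between $1-\epsilon$ and $(1-\epsilon)^{-1}$ for all $s$. Then multiply the measure by $1-\epsilon$. The integral in \eqref{eq:pencil} does not increase, so we obtain a Gaussian pencil, and it converges to the given one as $\epsilon\to0$.
\end{proof}

The next lemma contains a matrix form of Stam's inequality for each $s$.

\begin{lemma}\label{lem:stam}
If $\omega=\omega_1\otimes\cdots\otimes\omega_k$, then $J_\omega=\diag(J_{\omega_1},\dots,J_{\omega_k})$ and $U_\omega=\diag(U_{\omega_1},\dots,U_{\omega_k})$. If $\Phi\omega$ is the state obtained by applying a Gaussian channel to $A$, then
\begin{align}
\Phi L_\omega\le L_{\Phi\omega}\le U_{\Phi\omega}\le\Phi U_\omega. \label{eq:stam}
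\end{align}
\end{lemma}

\begin{proof}
In a product eigenbasis, $\partial_z\omega$ is a sum of $k$ terms. The $i$th term is diagonal in every factor but the $i$th, where its diagonal vanishes. These terms have disjoint supports, so \eqref{eq:J} is additive. Next, the optimal residual in \eqref{eq:U} for $\omega_i$ is orthogonal to all operators on $M_i$, including the identity. In the product state these residuals are therefore orthogonal to each other and to all product operators on $M$. This gives the formula for $U_\omega$.

For \eqref{eq:stam}, regard the environment as one more factor, with trivial memory. It has $L=U=W(s)$ by Lemma \ref{lem:gauss}. The output quadrature with coefficient vector $v$ is $R(B^Tv)+R^e(B_e^Tv)$, which gives the last inequality. An operator $X$ on the output and $M$ with slope $v$ has slope $(B^Tv,B_e^Tv)$ as an operator on $A$, the environment and $M$. So $\|X\|_s^2\ge v^*(\Phi L_\omega)(s)v$ by Lemma \ref{lem:basic}(iii), which gives the first inequality.
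\end{proof}

By density, every $\Sigma\in\Pen(V)$ satisfies $\lambda^{-1}s(1-s)I\le\Sigma(s)\le\lambda I$. Since $(B,B_e)$ has full row rank, the map \eqref{eq:action} preserves bounds of this form, with a different constant. Dominated convergence now shows that $\Ent(\Sigma)$ and $\Ent(\Phi\Sigma)$ are continuous in $\Sigma$, so $\Fun$ attains its maximum. For a Gaussian state $\gamma$ with pencil $\Sigma$, \eqref{eq:stam} shows that the output has pencil $\Phi\Sigma$, whence $F(\gamma)=\Fun(\Sigma)$. With Lemma \ref{lem:gauss}(iii), this proves the last assertion of Theorem \ref{thm:main}:
\begin{align}
C_g=\max\Fun. \label{eq:Cg}
\end{align}

For general states, the formula $S(A|M)=\Ent(\Sigma)$ is replaced by two inequalities.

\begin{proposition}\label{prop:sandwich}
Every $\omega\in\St(V)$ satisfies $\Ent(L_\omega)\le S(A|M)\le\Ent(U_\omega)$.
\end{proposition}

\begin{proof}
The upper bound is proved in Appendix \ref{app:heat}. Apply it to $\hat\omega$, and use (C3), Lemma \ref{lem:basic}(ii) and $\int_0^1\log(s(1-s))\,ds=-2$ to get
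$$
S(A|M)=-S(A|F)\ge-\Ent(U_{\hat\omega})=n-\frac12\int_0^1\log\det J_\omega(s)\,ds=\Ent(L_\omega).\qedhere
$$
\end{proof}

Finally, we record that \eqref{eq:Fun} is a geodesically concave problem. Let $\#$ denote the matrix geometric mean, applied for each $s$. Its use for Gaussian states follows \cite{LHAW,GaoAdesso}.

\begin{proposition}\label{prop:mean}
If $\Sigma,\Sigma'\in\Pen(V)$, then $\Sigma\#\Sigma'\in\Pen(V)$, and for every Gaussian channel $\Phi$,
$$
\Ent(\Sigma\#\Sigma')=\half\big(\Ent(\Sigma)+\Ent(\Sigma')\big),\qquad
\Ent\big(\Phi(\Sigma\#\Sigma')\big)\le\half\big(\Ent(\Phi\Sigma)+\Ent(\Phi\Sigma')\big).
$$
\end{proposition}

\begin{proof}
Consider the involution $\Sigma^\vee(s):=s(1-s)\Omega\Sigma(1-s)^{-1}\Omega^T$. By Lemma \ref{lem:basic}(i)--(ii) it maps Gaussian pencils into $\Pen(V)$, so by density it preserves $\Pen(V)$. It exchanges arithmetic and harmonic means, so the convex set $\Pen(V)$ is closed under both. Repeatedly replacing a pair of matrices by these two means converges to their geometric mean, and compactness gives $\Sigma\#\Sigma'\in\Pen(V)$. The remaining claims follow from $\det(K\#K')^2=\det K\det K'$ and Ando's inequality $Q(K\#K')Q^T\le(QKQ^T)\#(QK'Q^T)$ \cite[Chapter 4]{Bhatia}, with $Q=(B,B_e)$, $K=\diag(\Sigma,W)$ and $K'=\diag(\Sigma',W)$.
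\end{proof}

\section{Gaussian optimality}\label{sec:opt}

We derive three consequences of Theorem \ref{thm:main} before proving it. The first says that a single pencil serves for all data at once, and that it can be chosen with the correct input entropies.

\begin{theorem}\label{thm:compare}
Let $\omega_i\in\St(V_i)$, $1\le i\le k$. There are $\Sigma_i\in\Pen(V_i)$ such that $\Ent(\Sigma_i)=S(A_i|M_i)$ for each $i$, and
$$
\Ent(\Phi\Sigma)\le S(A'|M)
$$
for every Gaussian channel $\Phi$ from $A$ to a system $A'$, where $\Sigma=\diag(\Sigma_1,\dots,\Sigma_k)$.
\end{theorem}

\begin{proof}
Fix finitely many channels $\Phi_j$. Let $\mathcal K$ be the set of $(x,y)\in\RR^k\times\RR^m$ for which some $\Sigma$ has $x_i\le\Ent(\Sigma_i)$ and $y_j\ge\Ent(\Phi_j\Sigma)$ for all $i,j$. This set is closed by compactness, and convex by Proposition \ref{prop:mean}. A linear functional that is bounded above on $\mathcal K$ has the form $\sum c_ix_i-\sum d_jy_j$ with nonnegative coefficients. By Theorem \ref{thm:main}, no such functional separates the point $\big((S(A_i|M_i))_i,(S(A^j|M))_j\big)$ from $\mathcal K$, so the point belongs to $\mathcal K$. By the finite intersection property, one $\Sigma$ works for all channels. The channel that keeps only $A_i$ then gives $\Ent(\Sigma_i)\le S(A_i|M_i)$, so equality holds.
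\end{proof}

\begin{example}
Suppose that no $\Phi_j$ uses an environment, so that $\Phi_j\Sigma=B_j\Sigma B_j^T$. Suppose also that $\sum c_in_i=\sum d_jn^j$, where $A^j$ has $n^j$ modes. Then the supremum of $F$ over all covariances and memories equals the classical AJN constant of $(\mathbf c,\mathbf d,\mathbf B)$. To see this, put
$$
f(K):=\frac12\sum_ic_i\log\det K_i-\frac12\sum_jd_j\log\det(B_jKB_j^T).
$$
The classical constant is the supremum of $f$ over real block-diagonal $K>0$, and $\Fun(\Sigma)=\int_0^1f(\Sigma(s))\,ds$. For complex $K$, Ando's inequality gives $f(K)\le f(K\#\bar K)$, and $K\#\bar K$ is real. This proves one inequality. For the other, use Gaussian states with covariance $tK$ and no memory, and let $t\to\infty$. The case $k=1$ is contained in \cite{DT21}.
\end{example}

The third consequence is an exact value of squashed entanglement at finite energy. Let $x$ and $y$ be the annihilation operators of a thermal mode with mean photon number $N$ and of an independent vacuum mode. For $\kappa\ge1$, let $\rho_{\kappa,N}$ be the joint state of the modes
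$$
a=\sqrt\kappa\,x+\sqrt{\kappa-1}\,y^*,\qquad b=\sqrt{\kappa-1}\,x^*+\sqrt\kappa\,y .
$$
De Palma \cite{DP19} bounded $\Esq(\rho_{\kappa,N})$ from below by $\log(2\kappa-1)$, and from above by the right side of \eqref{eq:exact}. We close this gap.

\begin{theorem}\label{thm:exact}
For all $\kappa\ge1$ and $N\ge0$,
\begin{align}
\Esq(\rho_{\kappa,N})=g\big(\tfrac N2+(\kappa-1)(N+1)\big)-g\big(\tfrac N2\big). \label{eq:exact}
\end{align}
\end{theorem}

\begin{proof}
The mode $y$ is pure, so it is independent of everything else in any extension. Let $\Phi_a,\Phi_b$ be the channels from $x$ to $a$ and $b$, and let $V=(N+\half)I$. Theorem \ref{thm:main} gives
$$
2\Esq(\rho_{\kappa,N})=\min_{\Sigma\in\Pen(V)}\big\{\Ent(\Phi_a\Sigma)+\Ent(\Phi_b\Sigma)-\Ent(\Sigma)\big\}.
$$
Both $\Pen(V)$ and the objective are invariant under $\Sigma\mapsto\Omega\Sigma\Omega^T$. Replacing $\Sigma$ by $\Sigma\#(\Omega\Sigma\Omega^T)$, we may assume by Proposition \ref{prop:mean} that $\Sigma$ commutes with $\Omega$.

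Let $u$ be the unit vector with $R(u)=x^*$, and put $\sigma(s):=u^*\Sigma(s)u$. Since $\Sigma(1-s)=\overline{\Sigma(s)}$, the eigenvalues of $\Sigma(s)$ are $\sigma(s)$ and $\sigma(1-s)$. Thus $\Ent(\Sigma)=1+\int_0^1\log\sigma\,ds$. The same formula holds for $\Phi_a\Sigma$ and $\Phi_b\Sigma$, with $\sigma$ replaced by $\kappa\sigma+(\kappa-1)(1-s)$ and $(\kappa-1)\sigma+\kappa(1-s)$ respectively. In terms of $p(s):=(1-s)/(1-s+\sigma(s))\in(0,1)$, the objective is therefore
\begin{align}
\int_0^1\log\frac{(\kappa-p)(\kappa-1+p)}{p(1-p)}\,ds=\int_0^1\log\Big(1+\frac{\kappa(\kappa-1)}{p(1-p)}\Big)ds. \label{eq:pobj}
\end{align}

We claim that $p'\le-1/(N+1)$. Write $\ell_\theta(s)=1+\theta(s-\half)$ and $\nu=u^*\mu u$. By \eqref{eq:pencil}, $\sigma=N+s-\psi$ with $\psi=\int\ell_\theta^{-1}d\nu$. Letting $s\to1$ in $\sigma\ge0$ gives $\int\ell_\theta(1)^{-1}d\nu\le N+1$. By Cauchy--Schwarz,
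$$
\psi(s)^2\le(N+1)\int\frac{\ell_\theta(1)}{\ell_\theta(s)^2}\,d\nu(\theta).
$$
Differentiating $p=(1-s)/(N+1-\psi)$, we obtain
$$
-p'(s)=\frac{N+1-2\psi(s)+\int\ell_\theta(1)\ell_\theta(s)^{-2}\,d\nu}{(N+1-\psi(s))^2}\ge\frac1{N+1},
$$
as claimed.

It follows that $\{s:|p(s)-\half|\le r\}$ has length at most $\min\{1,2r(N+1)\}$ for each $r\geq 0$. Equality holds for every $r$ when $p(s)=p_*(s):=(N/2+1-s)/(N+1)$. The integrand in \eqref{eq:pobj} is nondecreasing in $|p-\half|$, so the objective is at least its value at $p_*$. This value is attained by the pencil with
$$
\sigma(s)=N+s-\frac{N(N+1)/2}{N/2+1-s},
$$
which comes from sending the purification of $x$ through a balanced beam splitter. Finally, $p_*(1-s)=1-p_*(s)$, so the minimum equals $2\int_0^1\log\big((\kappa-1+p_*)/p_*\big)\,ds$. By \eqref{eq:g}, this is twice the right side of \eqref{eq:exact}.
\end{proof}

\begin{example}
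Send one half of a two-mode squeezed vacuum with mean photon number $\bar N$ through a pure-loss channel of transmissivity $\eta$. The result is $\rho_{\kappa,N}$ with $N=(1-\eta)\bar N$ and $\kappa=(\bar N+1)/(N+1)$, so its squashed entanglement is
$$
g\big((1+\eta)\bar N/2\big)-g\big((1-\eta)\bar N/2\big).
$$
Takeoka, Guha and Wilde \cite{TGW} proved that this is an upper bound for all inputs with mean photon number at most $\bar N$. Their bound is therefore the exact energy-constrained squashed entanglement of the channel. For a quantum-limited amplifier of gain $G$, the resulting state is $\rho_{\kappa,N}$ with $N=(G-1)(\bar N+1)$ and $\kappa=G(\bar N+1)/(N+1)$.
\end{example}

\begin{remark}
We do not claim that $C_g$ is attained with finitely many memory modes, and we do not classify the optimal memories as \cite{ACZ} classify the classical extremizers. We also do not know a closed form in Corollary \ref{cor:sq} for general states.
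\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

In view of \eqref{eq:Cg}, only \eqref{eq:main} remains to be proved. Put $n=\sum n_i$, $d=\sum d_j$, $V=\diag(V_1,\dots,V_k)$ and $\lambda=\|V\|+\half$. Call a state {\bf admissible} if it is a product of states in $\St(V_1),\dots,\St(V_k)$. We measure how far an admissible state is from being Gaussian by
$$
\Delta(\omega):=\Ent(U_\omega)-\Ent(L_\omega)=\frac12\int_0^1\log\det\big(U_\omega(s)J_\omega(s)\big)\,ds\ \geq\ 0 .
$$

\begin{lemma}\label{lem:near}
Every admissible $\omega$ satisfies $F(\omega)\le C_g+d\,\Delta(\omega)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:sandwich} and Lemma \ref{lem:stam},
$$
F(\omega)\le\sum_ic_i\Ent(U_{\omega_i})-\sum_jd_j\Ent(\Phi_jL_\omega)
=\Fun(U_\omega)+\sum_jd_j\big(\Ent(\Phi_jU_\omega)-\Ent(\Phi_jL_\omega)\big).
$$
We have $\Fun(U_\omega)\le C_g$ by Lemma \ref{lem:basic}(i) and \eqref{eq:Cg}. If $Q$ has full row rank, then $\log\det(QKQ^T)-\log\det K$ is nonincreasing in $K>0$, because its gradient $Q^T(QKQ^T)^{-1}Q-K^{-1}$ is negative semidefinite. Taking $Q=(B,B_e)$ shows that each difference in the last sum is at most $\Delta(\omega)$.
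\end{proof}

Now let $\omega$ be an admissible state of $AM$, and let $\gamma$ be an admissible Gaussian state of $A'M'$ with pencil $\Sigma$, where $A'$ is a copy of $A$. For $h\in(0,1)$, mix $A$ and $A'$ in the state $\omega\otimes\gamma$ to form systems $A_\pm$ with quadratures
$$
R_+=\sqrt{1-h}\,R+\sqrt h\,R',\qquad R_-=\sqrt{1-h}\,R'-\sqrt h\,R .
$$
Let $\omega_+$ be the state of $A_+$ with memory $MM'$, and let $\omega_-$ be the state of $A_-$ with memory $A_+MM'$. Both are admissible.

\begin{lemma}\label{lem:mix}
With this notation,
\begin{gather}
F(\omega)+F(\gamma)\le F(\omega_+)+F(\omega_-), \label{eq:double}\\
(1-h)L_\omega+h\Sigma\le L_{\omega_+}\le U_{\omega_+}\le(1-h)U_\omega+h\Sigma, \label{eq:plus}\\
J_{\omega_-}=(1-h)\Sigma^{-1}+hJ_\omega,\qquad (1-h)U_{\omega_-}=\Sigma-h\,\Sigma J_{\omega_+}\Sigma. \label{eq:minus}
\end{gather}
\end{lemma}

\begin{proof}
By (C1), for each $i$,
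$$
S(A_i|M_i)+S(A_i'|M_i')=S(A_{i,+}|M_iM_i')+S(A_{i,-}|A_{i,+}M_iM_i').
$$
Two copies of a centered Gaussian environment are invariant under the mixing, so the mixing commutes with $\Phi_j\otimes\Phi_j$. Write $A^j_\pm$ for the output of $\Phi_j$ on $A_\pm$. By (C1) and (C2),
\begin{align*}
S(A^j|M)+S(A'^j|M')&=S(A^j_+|MM')+S(A^j_-|A^j_+MM')\\
&\ge S(A^j_+|MM')+S(A^j_-|A_+MM').
\end{align*}
This proves \eqref{eq:double}. The inequalities \eqref{eq:plus} are Lemma \ref{lem:stam}, applied to $\omega\otimes\gamma$ and the channel from $AA'$ to $A_+$.

The state $\omega_-$ is just $\omega\otimes\gamma$, with a different division into system and memory. Displacing $A_-$ by $z$ amounts to displacing $A'$ by $\sqrt{1-h}\,z$ and $A$ by $-\sqrt h\,z$. So the first identity in \eqref{eq:minus} follows from the additivity in Lemma \ref{lem:stam}.

For the second, fix $u$ and $s$, and let $G$ be the operator on $A'M'$ given by Lemma \ref{lem:gauss}(i). Since $\sqrt{1-h}\,R_-=R'-\sqrt h\,R_+$, the operators $\sqrt{1-h}\,R_-(u)$ and $G$ differ by a combination of quadratures of $A_+M'$. Hence
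$$
(1-h)\,u^*U_{\omega_-}u=\inf_{X\text{ on }A_+MM'}\|G-X\|_s^2 .
$$
Displacing $A'$ by $z$ displaces $A_+$ by $\sqrt h\,z$. So the slope of such an $X$ with respect to $A'$ is $\sqrt h\,\tau_+(X)$, where $\tau_+$ is the slope in the state $\omega_+$. By \eqref{eq:score},
$$
\|G-X\|_s^2=u^*\Sigma u-\big\{2\re(\sqrt h\,\Sigma u)^*\tau_+(X)-\|X\|_s^2\big\}.
$$
By definition, the supremum of the expression in braces is $h\,u^*\Sigma J_{\omega_+}\Sigma u$.
\end{proof}

The second identity in \eqref{eq:minus} is the form of Brown's identity announced earlier. It ties the estimation error of $\omega_-$ to the Fisher information of $\omega_+$, which is the state we mix next.

\begin{proof}[Proof of \eqref{eq:main}]
Fix $h\in(0,1)$, an integer $T\ge1$ and $\epsilon>0$. Choose an admissible Gaussian $\gamma$ with $F(\gamma)\ge C_g-\epsilon$, and let $\Sigma$ be its pencil. Put $\omega^0=\omega$ and $\omega^{l+1}=(\omega^l)_+$, using a fresh copy of $\gamma$ at each step. By \eqref{eq:double} and Lemma \ref{lem:near},
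$$
F(\omega^l)\le F(\omega^{l+1})+\epsilon+d\,\Delta(\omega^l_-).
$$
Summing over $l$ and applying Lemma \ref{lem:near} to $\omega^T$ gives
\begin{align}
F(\omega)\le C_g+T\epsilon+d\sum_{l=0}^{T-1}\Delta(\omega^l_-)+d\,\Delta(\omega^T). \label{eq:sum}
\end{align}
We bound the last two terms uniformly in $\gamma$. For $t\ge0$, put
$$
\varphi(t):=\int_0^1\log\Big(1+\frac{t\lambda^2}{s(1-s)}\Big)ds,
$$
and note that $\varphi(t)\to0$ as $t\to0$.

\medskip\noindent{\bf The sum.} Fix $s$, and put $Z_l:=\Sigma^{1/2}J_{\omega^l}\Sigma^{1/2}$ and $b_l:=\Tr(I-Z_l)\le2n$. By \eqref{eq:minus},
$$
\log\det\big(U_{\omega^l_-}J_{\omega^l_-}\big)=\log\det\frac{I-hZ_{l+1}}{1-h}+\log\det\big((1-h)I+hZ_l\big),
$$
and both matrices on the right are positive definite. The inequality $\log\det X\le\Tr(X-I)$ bounds the first term by $hb_{l+1}/(1-h)$ and the second by $-hb_l$. For $l=0$ we bound the second term instead by using $Z_0\le\lambda^2I/(s(1-s))$, which follows from \eqref{eq:bounds}. The sum over $0\le l<T$ is then at most
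$$
2n\log\Big(1+\frac{h\lambda^2}{s(1-s)}\Big)+\frac{h^2}{1-h}\sum_{l=1}^{T-1}b_l+\frac{h}{1-h}\,b_T .
$$
Using $b_l\le2n$ and integrating over $s$, we find
\begin{align}
\sum_{l=0}^{T-1}\Delta(\omega^l_-)\le n\varphi(h)+n\,\frac{Th^2+h}{1-h}. \label{eq:err1}
\end{align}

\medskip\noindent{\bf The final state.} Put $\delta=(1-h)^T$. Iterating \eqref{eq:plus} and using \eqref{eq:bounds} gives
$$
(1-\delta)\Sigma\le L_{\omega^T}\le U_{\omega^T}\le\Sigma+\delta\lambda I\le\Big(1+\frac{\delta\lambda^2}{s(1-s)}\Big)\Sigma .
$$
Therefore
\begin{align}
\Delta(\omega^T)\le n\varphi(\delta)-n\log(1-\delta). \label{eq:err2}
\end{align}

\medskip
Substitute \eqref{eq:err1} and \eqref{eq:err2} into \eqref{eq:sum}. These bounds do not depend on $\gamma$, so we may let $\epsilon\to0$ with $h$ and $T$ fixed. Then take $T=\lceil h^{-3/2}\rceil$ and let $h\to0$. Both $Th^2$ and $\delta$ tend to zero, and we conclude that $F(\omega)\le C_g$.
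\end{proof}

\appendix

\section{The heat flow bound}\label{app:heat}

Here we prove that $S(A|M)\le\Ent(U_\omega)$, which completes the proof of Proposition \ref{prop:sandwich}. We need only one half of de Bruijn's identity, and we derive it from the Holevo information of a random displacement, as in \cite{DT18}. For a finite-rank projection $\Pi$, let $\mathcal C_\Pi$ be the channel with finite-dimensional output given by
$$
\mathcal C_\Pi(\xi)=\Pi\xi\Pi\oplus\Tr\big((I-\Pi)\xi\big).
$$

\medskip\noindent{\bf Reduction to a finite-dimensional memory.} Let $\Pi_r$ project onto the first $r$ eigenvectors of $\omega_M$, and let $\omega_r$ be obtained by applying $\mathcal C_{\Pi_r}$ to $M$. By (C2), this does not decrease the conditional entropy. If $X=\Pi_rX\Pi_r$, then $\|R(u)-X\|_s$ is the same in $\omega_r$ as in $\omega$. Such operators, with $r$ arbitrary, suffice in \eqref{eq:U}. So $\limsup_ru^*U_{\omega_r}(s)u\le u^*U_\omega(s)u$ for all $u$ and $s$. Since $U_{\omega_r}\le\lambda I$, Fatou's lemma gives $\limsup_r\Ent(U_{\omega_r})\le\Ent(U_\omega)$. We may therefore assume that $M$ is finite-dimensional and, after restricting to the support, that $\omega_M$ is faithful. All entropies below are then finite.

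\medskip\noindent{\bf The derivative of the entropy.} Let $\omega_t$ be the average of $\omega^z$ over $z\sim N(0,tI)$, and let $\phi(t)$ be its conditional entropy. The state of $M$ does not depend on $t$. For $t>0$, the kernel of $\omega_t$ is $\bigcap_z\ker\omega^z$. This subspace is invariant under all displacements of $A$, so by irreducibility it has the form $L^2(\RR^n)\otimes\mathcal H_0$. As $\omega_M$ is faithful, $\mathcal H_0=\{0\}$. Thus $\omega_t$ is faithful.

Fix $t>0$ and write $\rho=\omega_t$. Let $\Pi$ project onto the first $K$ eigenvectors of $\rho$, and write $\mathcal C=\mathcal C_\Pi$. With $z\sim N(0,rI)$ and $\bar\rho=\mathbb E\rho^z=\omega_{t+r}$, data processing gives
\begin{align*}
\phi(t+r)-\phi(t)=\mathbb E\,D(\rho^z\|\bar\rho)&\ge\mathbb E\,D(\mathcal C\rho^z\|\mathcal C\bar\rho)\\
&=\mathbb E\,D(\mathcal C\rho^z\|\mathcal C\rho)-D(\mathcal C\bar\rho\|\mathcal C\rho).
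\end{align*}
In particular $\phi$ is nondecreasing; the first equality also holds at $t=0$. For a faithful finite-dimensional state $\sigma$, with weights $w_{\alpha\beta}$ formed from its eigenvalues, and any state $\sigma+\xi$,
$$
D(\sigma+\xi\|\sigma)=\frac12\sum_{\alpha,\beta}|\xi_{\alpha\beta}|^2\int_0^1\frac{ds}{w_{\alpha\beta}(s)}+O(\|\xi\|_1^3).
$$
Apply this with $\sigma=\mathcal C\rho$. The map $z\mapsto\rho^z$ is Lipschitz and differentiable in trace norm, so $\|\bar\rho-\rho\|_1=o(\sqrt r)$ and $D(\mathcal C\bar\rho\|\mathcal C\rho)=o(r)$. Dominated convergence applies to the remaining term, and gives
$$
\liminf_{r\downarrow0}\frac{\phi(t+r)-\phi(t)}r\ge\frac12\sum_{a=1}^{2n}\ \sum_{\alpha,\beta\le K}\int_0^1\frac{|(\partial_a\rho)_{\alpha\beta}|^2}{w_{\alpha\beta}(s)}\,ds .
$$
By \eqref{eq:J}, the right side increases to $\frac12\int_0^1\Tr J_{\omega_t}(s)\,ds$ as $K\to\infty$.

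\medskip\noindent{\bf Integration.} The map $\omega\mapsto\omega_t$ is a Gaussian channel, for which \eqref{eq:action} is $\Sigma\mapsto\Sigma+tI$. So \eqref{eq:stam} gives $J_{\omega_t}\ge(U_\omega+tI)^{-1}$. The increment of a nondecreasing function is at least the integral of its derivative. Hence, for $t_1>0$,
$$
\phi(t_1)-\phi(0)\ge\frac12\int_0^1\int_0^{t_1}\Tr\big(U_\omega(s)+tI\big)^{-1}dt\,ds=\Ent(U_\omega+t_1I)-\Ent(U_\omega).
$$
On the other hand, $\phi(t_1)$ is at most the entropy of $A$ in $\omega_{t_1}$. Gaussian states maximize entropy at fixed covariance, so $\phi(t_1)\le\Ent(V(\cdot)+t_1I)$. Therefore
$$
S(A|M)=\phi(0)\le\Ent(U_\omega)+\Ent(V(\cdot)+t_1I)-\Ent(U_\omega+t_1I).
$$
The difference of the last two terms is at most $n\log(1+\lambda/t_1)$ by \eqref{eq:bounds}. Letting $t_1\to\infty$ finishes the proof. \qed

\end{document}
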